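\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\Ro}{\mathcal{R}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp monotonicity and sensitivity laws for the principal eigenvalue and basic reproduction ratio of periodic patch models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the principal eigenvalue and the basic reproduction ratio $\Ro$ of a periodic patch model depend on the dispersal rate $d$ over its whole range, with no symmetry assumption on the movement. We first characterize the exponents $p$ for which the principal eigenvalue is always monotone along the curves $d=c\,\omega^p$, where $\omega$ is the frequency. If the stationary movement splits into cycles of length at most $k$, the least such exponent solves $pe^{1-p}=\cos(\pi/k)$. We then bound $d\,\Ro'(d)/\Ro(d)$ independently of all rates and of the period. The lower bound is sharp, and for $n$ patches the optimal size of both bounds is $n/\pi+O(1)$. We further prove that $\ln\Ro$ is Lipschitz in the logarithms of the individual movement rates, with a constant depending only on $n$. Finally, we describe the curves $\Ro(d)$ that arise when $n$ is unrestricted, and show that no such bounds exist for host-vector models, even on two patches.
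\end{abstract}

\section{Introduction}

With seasonal coefficients, the SIS patch model of Allen et al. \cite{allen} reads
\begin{equation}\label{SIS}
\begin{aligned}
S_i'&= d_S \sum_{j=1}^{n} l_{ij} S_j - \beta_i(t) \frac{S_i I_i}{S_i + I_i} + \gamma_i(t) I_i,\\
I_i'&= d \sum_{j=1}^{n} l_{ij} I_j + \beta_i(t) \frac{S_i I_i}{S_i + I_i} - \gamma_i(t) I_i,
\end{aligned}
\qquad i=1,\cdots,n.
\end{equation}
The unknowns count the susceptible and the infected individuals on $n\ge2$ patches, and an infected individual moves from patch $j$ to patch $i$ at the rate $d\,l_{ij}$. Our standing assumptions are:
\begin{itemize}
\item[(H1)] The off-diagonal entries of the connectivity matrix $L=(l_{ij})$ are nonnegative, and each column sums to zero.
\item[(H2)] The transmission rates $\beta_i\ge0$ and the recovery rates $\gamma_i>0$ are continuous and $T$-periodic, and some $\beta_i$ is not identically zero.
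\end{itemize}
Put $F=\diag(\beta_i)$ and $V=\diag(\gamma_i)$. The disease can invade when the basic reproduction ratio $\Ro(d)$ of
\begin{equation}\label{lin}
u'=dLu-V(t)u+F(t)u,
\end{equation}
defined as in \cite{bacaer,wangzhao}, exceeds one. More generally, given a continuous $T$-periodic matrix $M(t)=\diag(m_i(t))$, a population obeying $u'=dLu+M(\omega t)u$ grows at the rate $\lambda^*(d,\omega)$, the principal eigenvalue of
\begin{equation}\label{eig}
\omega u'=dLu+M(t)u-\lambda u,\qquad u(t+T)=u(t).
\end{equation}

For constant coefficients, both $\lambda^*$ and $\Ro$ are nonincreasing in $d$, whether or not $L$ is symmetric. This goes back to Karlin \cite{karlin}; for $\Ro$ it was conjectured in \cite{allen} and proved by Gao and Dong \cite{gaodong} and by Chen et al. \cite{chen}. The limits as $d\to0^+$ and $d\to+\infty$ therefore control all intermediate dispersal rates. For periodic coefficients, Zhang and Zhao \cite{ZZ} identified the two limits, allowing reducible $L$ and several infected compartments. They also computed a two-patch Ross-Macdonald example in which $\Ro(d)$ falls, rises and falls again. Dispersal can even make a population grow on a network of sinks \cite{katriel,BLSS}. This raises the question of what law replaces monotonicity between the two limits.

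The main global result available concerns the frequency. Following the parabolic theorem of \cite{LLPZ}, Liu, Lou and Song \cite{LLS} proved that $\lambda^*$ is nonincreasing in $\omega$ when $L$ is symmetric. Monotonicity of this kind underlies the descriptions of level sets in \cite{katriel,liulou}, and a joint monotonicity in the frequency and the diffusion rate is known for symmetric parabolic problems (see \cite{liu} and its references). Bena\"im et al. \cite{BLSS} conjectured that the symmetry of $L$ is not needed, but Monmarch\'e, Schreiber and Strickler \cite{MSS} showed that monotonicity can fail without it.

In this paper we find the laws that hold for every $L$. They depend on one integer. Let $L$ be irreducible and let $q\gg0$ solve $Lq=0$. The stationary flux from patch $i$ to patch $j\neq i$ is
$$a_{ij}:=l_{ji}q_i .$$
Since inflow and outflow balance at each patch, this flux is a sum of constant flows along directed simple cycles. Let $k(L)$ be the least $k$ such that cycles of length at most $k$ suffice. Then $2\le k(L)\le n$, and $k(L)=2$ exactly when $a_{ij}=a_{ji}$ for all $i\ne j$, as happens for symmetric $L$.

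For $k\ge2$, define $p_k^-\in[0,1)$ by
\begin{equation}\label{pk}
p_k^-\,e^{1-p_k^-}=\cos\frac{\pi}{k},
\end{equation}
and let $p_k^+>1$ be the largest $p$ for which the finite-dimensional inequality \eqref{cyc} below holds. Set $K_k^\pm:=1/|p_k^\pm-1|$. Lemma \ref{lem:cyc} shows that $K_2^-=K_2^+=1$ and
\begin{equation}\label{K}
K_k^-\le\frac k\pi+1,\qquad \frac1{\sin(\pi/k)}\le K_k^+\le\frac k\pi+\frac32 .
\end{equation}
Expanding \eqref{pk} gives $K_k^-=k/\pi+1/3+O(1/k)$.

\begin{thmx}[see Theorem \ref{thm:eig}]\label{A}
Let $k\ge2$ and $p\in\R$. The function $\tau\mapsto\lambda^*(\tau^pd,\tau\omega)$ is nonincreasing on $(0,\infty)$ for every irreducible $L$ with $k(L)\le k$, every $M$ and all $d,\omega>0$ if and only if $p_k^-\le p\le p_k^+$.
\end{thmx}

For $k=2$ the range is $[0,2]$, and its left endpoint is the monotonicity theorem of \cite{LLS}. The value $p=1$ also follows from the convexity of $\lambda^*$ in $M$, but it gives no control in $d$ alone. Such control comes from the width of the interval.

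\begin{thmx}[see Theorem \ref{thm:R0}]\label{B}
Under {\rm(H1)} and {\rm(H2)}, the following hold:
\begin{itemize}
\item[\rm(i)] If $L$ is irreducible and $k(L)\le k$, then
$$-K_k^-<\frac{d\,\Ro'(d)}{\Ro(d)}<K_k^+\qquad\text{for all } d>0.$$
For every $L$, reducible or not,
$$\theta^{-K_n^-}\Ro(d)\le\Ro(\theta d)\le\theta^{K_n^+}\Ro(d)\qquad\text{for all } d>0,\ \theta\ge1.$$
\item[\rm(ii)] For each $k\ge2$, the constant $K_k^-$ in the first assertion is best possible.
\item[\rm(iii)] There is an absolute constant $c$ such that, for each $n\ge3$, the quantity $d\,\Ro'(d)/\Ro(d)$ takes values above $n/\pi-c$ and below $-n/\pi+c$ in models on a one-way ring of $n$ patches.
\end{itemize}
\end{thmx}

For instance, on a symmetric network of any size, halving all travel changes $\Ro$ by a factor between $1/2$ and $2$, however strong the seasons are. Travel restrictions usually act on some routes only, and then they also change the stationary distribution $q$. A uniform bound still holds.

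\begin{thmx}[see Theorem \ref{thm:entry}]\label{C}
For each $n$ there is a constant $C_n$ with the following property. Let $L$ and $\hat L$ satisfy {\rm(H1)}, let $\theta\geq1$, and suppose that $\theta^{-1}l_{ij}\le\hat l_{ij}\le\theta\,l_{ij}$ for all $i\ne j$. Then, for all coefficients satisfying {\rm(H2)} and all $d\ge0$, the corresponding ratios obey
$$\theta^{-C_n}\Ro(d)\le\hat{\mathcal R}_0(d)\le\theta^{C_n}\Ro(d).$$
\end{thmx}

Our last result marks the limits of these laws. By \cite[Theorems C and 4.1]{ZZ}, $\Ro$ extends to a continuous function on $[0,\infty]$.

\begin{thmx}[see Theorems \ref{thm:closure} and \ref{thm:two}]\label{D}\leavevmode
\begin{itemize}
\item[\rm(i)] A nonnegative $f\in C([0,\infty])$ is a uniform limit of curves $\Ro(\cdot)$ of models \eqref{SIS}, with $n$ unrestricted, if and only if $f(d)\ge f(\infty)$ for all $d$.
\item[\rm(ii)] On two symmetric patches, $\Ro(d)-1$ can change sign arbitrarily many times.
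\item[\rm(iii)] For periodic host-vector models on two symmetric patches, the curves $\Ro(\cdot)$ are dense among the positive continuous functions on any compact interval in $(0,\infty)$.
\end{itemize}
\end{thmx}

We do not have a closed formula for $p_k^+$ when $k\ge3$, and we have not tried to optimize $C_n$.

As in \cite{LLPZ,LLS}, we start by expressing the derivatives of $\lambda^*$ through the direct and adjoint eigenfunctions. Those papers use the symmetry of the movement to obtain a sign. We instead group the terms along cycles. This is the standard way to prove the quadratic sector condition for Markov chains (see, e.g., \cite{landim}), and our main tool is a nonlinear version of that condition, obtained from two inequalities for planar polygons. For the converse in Theorem \ref{A}, we build a network and a periodic environment that sustain a prescribed configuration on a cycle. Theorem \ref{C} needs a further argument, which merges the patches in decreasing order of flux. It is a periodic counterpart of the entrywise perturbation bounds for Markov chains in \cite{ocinneide}.

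Section \ref{sec:pre} proves the cycle inequality and sets up the environments used in the examples. Section \ref{sec:eig} treats the principal eigenvalue. Section \ref{sec:R0} treats the basic reproduction ratio and ends with the host-vector model.

\section{Preliminaries}\label{sec:pre}

We write $r(\cdot)$ for the spectral radius, $s(\cdot)$ for the spectral bound and $\av{\cdot}$ for the average over a period. Let
$$\psi(\xi):=(1-\xi)e^\xi,\qquad \chi(\xi):=1-\psi(\xi)=\int_0^\xi te^t\,\mathrm dt\ge0 .$$
For $x\in[0,\infty)^k$ and $\xi\in\R^k$ with $\sum_i\xi_i=0$, with indices taken modulo $k$, put
$$\mathcal H:=\sum_i\big(x_ix_{i+1}e^{\xi_i}-x_i^2\big),\qquad
\mathcal I:=\sum_i\Big(x_ix_{i+1}\chi(\xi_i)+\tfrac12(x_{i+1}-x_i)^2\Big).$$
Then $\mathcal H+\mathcal I=\sum_ix_ix_{i+1}\xi_ie^{\xi_i}$, so $(p-1)\mathcal H\le\mathcal I$ is the same as
\begin{equation}\label{cyc}
\sum_i x_ix_{i+1}(p-\xi_i)e^{\xi_i}\le p\sum_ix_i^2 .
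\end{equation}
Let $P_k$ be the set of $p$ for which \eqref{cyc} holds for all such $x$ and $\xi$. It is a closed interval containing $1$. Repeating one entry of $x$, with $\xi=0$ on the new edge, changes neither $\mathcal H$ nor $\mathcal I$. Hence $P_{k+1}\subset P_k$.

\begin{lemma}\label{lem:cyc}
We have $P_k=[p_k^-,p_k^+]$, where $p_k^-$ is given by \eqref{pk}, $p_2^+=2$, and \eqref{K} holds.
\end{lemma}

\begin{proof}
Put $\alpha=\pi/k$ and $g_i=x_ix_{i+1}$. With $\eta_i=\xi_i+1-p$, inequality \eqref{cyc} becomes
\begin{equation}\label{cyc2}
\sum_ig_i\psi(\eta_i)\le\psi(1-p)\sum_ix_i^2\qquad\text{whenever }\ \frac1k\sum_i\eta_i=1-p .
\end{equation}

{\it Step 1. The left endpoint.} Take $x_i=\sin(i\alpha)$ for $0\le i\le k-1$, and $\eta_i=0$ for $i\ne0$. Since $g_0=0$ and $\sum g_i=\cos\alpha\sum x_i^2$, \eqref{cyc2} forces $pe^{1-p}\ge\cos\alpha$. Thus $p\ge p_k^-$ on $P_k$.

Now let $p=p_k^-$, so that $\psi(1-p)=\cos\alpha$. We claim that there are $\theta_i\ge0$ with
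$$\sum_i\theta_i=\pi,\qquad \psi(\eta_i)\le\cos\theta_i .$$
The function $\psi$ is at most $1$ and decreases on $[0,\infty)$. Let $\psi(\eta_*)=-1$. If some $\eta_i\ge\eta_*$, take $\theta_i=\pi$ for that index and $0$ for the others. Otherwise, consider the increasing function $\Theta=\arccos\psi$ on $[0,\eta_*]$. Differentiating $\cos\Theta=\psi$ twice gives
$$\Theta''\sin^3\Theta=e^\eta\big[1+\eta-(1-\eta)e^{2\eta}\big]\ge0,$$
because $\tanh\eta\le\eta$. By Jensen's inequality, $\sum_i\Theta(\max\{\eta_i,0\})\ge k\Theta(1-p)=\pi$. Decreasing these angles until their sum is $\pi$ proves the claim.

Set $z_j=x_je^{\mathrm i(\theta_1+\cdots+\theta_{j-1})}$, so that $z_{k+1}=-z_1$. The map $(z_1,\cdots,z_k)\mapsto(z_2,\cdots,z_k,-z_1)$ is unitary, and its eigenvalues are the $k$th roots of $-1$. Therefore
$$\sum_jg_j\cos\theta_j=\mathrm{Re}\sum_jz_{j+1}\bar z_j\le\cos\alpha\sum_jx_j^2,$$
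which is Lenhard's inequality \cite{lenhard}. This yields \eqref{cyc2}, so $\min P_k=p_k^-$.

For $\sigma=\alpha/(1+\alpha)$ we have
$$\chi(\sigma)\le\frac{\sigma^2}{2(1-\sigma)}=\frac{\alpha^2}{2(1+\alpha)}\le\frac{\alpha^2}2-\frac{\alpha^4}{24}\le1-\cos\alpha=\chi(1-p_k^-).$$
Hence $K_k^-\le1/\sigma=k/\pi+1$.

{\it Step 2. Upper bounds for $K_k^+$.} Let $K=k/\pi+3/2$, $\sigma=1/K$ and $p=1+\sigma$. The function $(p-\xi)e^\xi$ increases for $\xi\le\sigma$ and decreases afterwards. Lower every $\xi_i>\sigma$ to $\sigma$, and then raise the other entries, keeping them at most $\sigma$, until the sum is zero again. This does not decrease the left side of \eqref{cyc}. We may thus assume that $\xi_i\le\sigma$, and then $\xi_i\ge-(k-1)\sigma\ge-\pi$.

Consider the closed polygon with vertices $z_j=x_je^{\mathrm i(\xi_1+\cdots+\xi_{j-1})}$. Its signed area is $\frac12\sum g_i\sin\xi_i$. The isoperimetric inequality, followed by the Cauchy-Schwarz inequality with the positive weights $1-\xi_i$ of sum $k$, gives
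\begin{equation}\label{iso}
\sum_ig_i\sin\xi_i\le\frac1{2\pi}\Big(\sum_i|z_{i+1}-z_i|\Big)^2
\le\frac k\pi\sum_i\frac{\frac12(x_{i+1}-x_i)^2+g_i(1-\cos\xi_i)}{1-\xi_i}.
\end{equation}
We need three estimates for $-\pi\le\xi\le\sigma$:
\begin{equation}\label{three}
\frac{k/\pi}{1-\xi}\le K,\qquad
\frac k\pi\,\frac{1-\cos\xi}{1-\xi}\le(K-1)\chi(\xi),\qquad
e^\xi-1-\sin\xi\le\chi(\xi).
\end{equation}
The first follows from $k/\pi\le K-1$. For $\xi\ge0$, the second follows from $\chi(\xi)\ge\frac12\xi^2(1+\frac23\xi)$ and
$$(K-1)(1-\xi)(1+\tfrac23\xi)\ge K-1-\tfrac13(1-\sigma)(1+2\sigma)\ge K-\tfrac32 .$$
For $\xi=-t\le0$, it suffices to show that $(1+t)\chi(-t)-1+\cos t\ge0$. This function vanishes at $0$, and its derivative $1-\sin t-(1-t^2)e^{-t}$ is at least $\min\{1,t\}-\sin t\ge0$. In the third estimate, the right side minus the left side vanishes at $0$ and has derivative $\cos\xi-\psi(\xi)$. This is nonnegative for $\xi\ge0$, since $\chi(\xi)\geq\xi^2/2$. It is nonpositive on $[-\pi,0]$, since $e^t\cos t$ is concave on $[0,\pi]$ and hence at most $1+t$ there. This proves \eqref{three}.

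By \eqref{iso} and \eqref{three},
$$\mathcal H\le\sum_ig_i(e^{\xi_i}-1)\le\sum_ig_i\sin\xi_i+\sum_ig_i\chi(\xi_i)\le K\mathcal I,$$
so $K_k^+\le K$. When $k=p=2$, the left side of \eqref{cyc} is $x_1x_2(4\cosh\xi_1-2\xi_1\sinh\xi_1)\le4x_1x_2$. Thus $K_2^+\le1$.

{\it Step 3. The lower bound for $K_k^+$.} For $k\ge3$, take $x_i=1+\epsilon A\cos(2i\alpha)$ and $\xi_i=\epsilon B[\sin(2(i+1)\alpha)-\sin(2i\alpha)]$. As $\epsilon\to0$,
$$\frac{\mathcal H}{\mathcal I}\to\frac{2AB\cot\alpha+B^2-A^2}{A^2+B^2},$$
whose maximum is $1/\sin\alpha$. For $k=2$, the choice $x=(1,1)$, $\xi=(\epsilon,-\epsilon)$ gives $\mathcal H/\mathcal I\to1$.
\end{proof}

A {\it circulation} is a family $b_{ij}\ge0$, $i\ne j$, with $\sum_jb_{ij}=\sum_jb_{ji}$ for each $i$. Its support, if nonempty, contains a directed simple cycle, and subtracting the largest possible constant flow along this cycle removes an edge. Hence a circulation is a sum of constant flows along at most $n^2$ cycles. Given $x\in(0,\infty)^n$ and $\phi\in\R^n$, define
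\begin{equation}\label{hi}
h_{ij}:=x_ix_je^{\phi_j-\phi_i}-x_i^2,\qquad
\iota_{ij}:=x_ix_j\chi(\phi_j-\phi_i)+\tfrac12(x_j-x_i)^2\ge0 .
\end{equation}
The increments of $\phi$ sum to zero on each cycle. Applying Lemma \ref{lem:cyc} cycle by cycle, we obtain the following.

\begin{lemma}\label{lem:circ}
If $b$ is a sum of constant flows along cycles of length at most $k$, then
$$-K_k^-\sum b_{ij}\iota_{ij}\le\sum b_{ij}h_{ij}\le K_k^+\sum b_{ij}\iota_{ij}.$$
\end{lemma}

In our examples, patch $i$ will be {\it lethal} on a $T$-periodic set of times $Z_i$, which has finitely many boundary points per period. If the $Z_i$ are closed, put $\kappa_i^R(t)=R^2\max\{1-R\,\mathrm{dist}(t,Z_i),0\}$. If they are open proper subsets of $\R$, put $\kappa_i^R(t)=R\,\mathrm{dist}(t,\R\setminus Z_i)$. Let $X_t$ be the Markov chain that jumps from $i$ to $j$ at the rate $d\,l_{ji}$.

\begin{lemma}\label{lem:kill}
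Let $m_i$ be constants, and let $\lambda_R^*$ be the principal eigenvalue of \eqref{eig} with $M=\diag(m_i-\kappa_i^R)$. Then $\lambda_R^*(d,\omega)\to\frac\omega T\ln r(\Pi)$ as $R\to\infty$, where
$$\Pi_{ji}=\mathbb E_i\Big[e^{\int_0^{T/\omega}m_{X_t}\mathrm dt};\ X_{T/\omega}=j,\ \omega t\notin Z_{X_t}\text{ for }0\le t\le T/\omega\Big].$$
\end{lemma}

\begin{proof}
The principal eigenvalue is $\omega/T$ times the logarithm of the spectral radius of the period map. By the Feynman-Kac formula, the $(j,i)$ entry of this map is
$$\mathbb E_i\Big[\exp\int_0^{T/\omega}\big(m_{X_t}-\kappa^R_{X_t}(\omega t)\big)\mathrm dt;\ X_{T/\omega}=j\Big].$$
Almost surely, no jump occurs when $\omega t$ is a boundary point of some $Z_l$. For such a path, the integral of $\kappa^R$ tends to $\infty$ if $\omega t\in Z_{X_t}$ for some $t$, and vanishes for large $R$ otherwise. Dominated convergence completes the proof.
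\end{proof}

\section{The principal eigenvalue}\label{sec:eig}

In this section $L$ is irreducible and $d,\omega>0$. The period map is then a positive matrix, so $\lambda^*$ depends smoothly on the parameters. Let $u\gg0$ be a principal eigenfunction of \eqref{eig}, and let $v\gg0$ be a $T$-periodic solution of $-\omega v'=dL^Tv+Mv-\lambda^*v$. We normalize the constant $v^Tu$ to be $1$, and put
$$U_i=\frac{u_i}{q_i},\qquad x_i=\sqrt{U_iv_i},\qquad \phi_i=\frac12\ln\frac{v_i}{U_i},\qquad \rho_i=u_iv_i=q_ix_i^2 .$$
With these $x$ and $\phi$ in \eqref{hi}, we have $h_{ij}=U_i(v_j-v_i)$. Define
$$H(t):=\sum_{i\ne j}a_{ij}h_{ij}=v^TLu,\qquad I(t):=\sum_{i\ne j}a_{ij}\iota_{ij}\ge0 .$$

\begin{lemma}\label{lem:der}
The principal eigenvalue satisfies
$$\partial_d\lambda^*=\av{H},\qquad \omega\,\partial_\omega\lambda^*=-d\av{H+I},\qquad \lambda^*=\sum_i\av{m_i\rho_i}-d\av{I}.$$
\end{lemma}

\begin{proof}
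Differentiating \eqref{eig} in the parameters and pairing with $v$ gives $\partial_d\lambda^*=\av{v^TLu}$ and $\partial_\omega\lambda^*=-\av{v^Tu'}$. The equations for $u$ and $v$ imply that
$$\omega\rho_i'=d\sum_{j\ne i}\big(a_{ji}U_jv_i-a_{ij}U_iv_j\big).$$
Since $v_iu_i'=\frac12\rho_i'-\rho_i\phi_i'$, an integration by parts yields
$$\omega\av{v^Tu'}=\omega\sum_i\av{\phi_i\rho_i'}=d\sum_{i\neq j}a_{ij}\av{U_iv_j(\phi_j-\phi_i)}=d\av{H+I}.$$
In the last step we used $h_{ij}+\iota_{ij}=U_iv_j(\phi_j-\phi_i)+\frac12(x_j^2-x_i^2)$ and the fact that $a$ is a circulation. Pairing \eqref{eig} itself with $v$ now gives the third identity.
\end{proof}

\begin{theorem}\label{thm:eig}
For $k\ge2$ and $p\in\R$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $p\in[p_k^-,p_k^+]$.
\item[\rm(ii)] $\tau\mapsto\lambda^*(\tau^pd,\tau\omega)$ is nonincreasing for all $d,\omega>0$, all continuous periodic diagonal $M$, and all irreducible $L$, of any size, that satisfy {\rm(H1)} and $k(L)\le k$.
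\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, Lemmas \ref{lem:circ} and \ref{lem:der} give
$$p\,d\,\partial_d\lambda^*+\omega\,\partial_\omega\lambda^*=d\av{(p-1)H-I}\le0,$$
which is (ii). Conversely, assume (ii). By density, it is enough to prove \eqref{cyc} for a given $x\gg0$ and $\xi_i=\epsilon\nu_i$, where $\epsilon>0$ and the $\nu_i$ are integers with sum zero.

{\it Step 1. The network.} Consider the walk $(X_t,Y_t)$ on $\Z_k\times\Z$ with the jumps
\begin{equation}\label{walk}
(i,y)\to(i+1,y+\nu_i),\qquad (i+1,y)\to(i,y+\nu_i),
\end{equation}
each at the rate $d$. Define a symmetric $k\times k$ matrix $A(\eta)$ by
$$(A(\eta)w)_i=e^{\eta\nu_i}w_{i+1}+e^{\eta\nu_{i-1}}w_{i-1}-2w_i .$$
Put $m_i=-(A(\epsilon)x)_i/x_i$, so that $x$ is the Perron vector of $A(\epsilon)+\diag(m_i)$. Let $\Lambda(d,\eta)=s(dA(\eta)+\diag(m_i))$ and
$$G(d,t,y)=\mathbb E_{(0,0)}\Big[e^{\int_0^tm_{X_s}\mathrm ds};\ (X_t,Y_t)=(0,y)\Big].$$
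By the Feynman-Kac formula and the Perron-Frobenius theorem,
\begin{equation}\label{gen}
\sum_{y\in\Z}G(d,t,y)e^{\eta y}=\big[e^{t(dA(\eta)+\diag(m_i))}\big]_{00}=e^{t\Lambda(d,\eta)+O(1)}\quad\text{as }t\to\infty .
\end{equation}

{\it Step 2. For $\tau\ge1$, $t>0$ and $y\in\Z$, we have}
\begin{equation}\label{Gineq}
G(\tau^p,t/\tau,y)^\tau\le G(1,t,y).
\end{equation}
We may assume that $(0,y)$ is accessible from $(0,0)$, since otherwise both sides vanish. Reduce the second coordinate modulo $N$. As $\sum\nu_i=0$, the jumps of each of the two types in \eqref{walk} split into directed cycles of length $k$. The component of $(0,0)$ thus defines an irreducible $L$ with constant $q$ and $k(L)\le k$, and it contains every $(0,jy)$.

Take $T=Nt$, give patch $(i,\cdot)$ the growth rate $m_i$, and make every patch except $(0,jy)$ lethal at the instant $jt$, for each $j\in\Z$. By Lemma \ref{lem:kill} and translation invariance,
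$$\lambda_R^*(d,\omega)\to\frac\omega t\ln\sum_{l\in\Z}G(d,t/\omega,y+lN).$$
By (ii), $\lambda_R^*(\tau^p,\tau)\le\lambda_R^*(1,1)$. Since $G$ is summable in $y$, letting $R\to\infty$ and then $N\to\infty$ gives \eqref{Gineq}.

{\it Step 3. Conclusion.} Fix $\delta>0$. By \eqref{gen} and \eqref{Gineq},
$$G(\tau^p,t/\tau,y)e^{\epsilon y}\le e^{-\delta|y|}\big(G(1,t,y)e^{\tau\epsilon y+\tau\delta|y|}\big)^{1/\tau}
\le Ce^{-\delta|y|}\exp\Big(\frac t\tau\max_\pm\Lambda(1,\tau(\epsilon\pm\delta))\Big),$$
with $C$ independent of $y$ and of large $t$. Sum over $y$, and let $t\to\infty$ and then $\delta\to0$. We obtain $\Lambda(\tau^p,\epsilon)\le\Lambda(1,\tau\epsilon)$ for $\tau\ge1$, with equality at $\tau=1$. Differentiating at $\tau=1$ gives $p\,x^TA(\epsilon)x\le\epsilon\,x^TA'(\epsilon)x$. This reads $2p\mathcal H\le2(\mathcal H+\mathcal I)$, which is \eqref{cyc}.
\end{proof}

\section{The basic reproduction ratio}\label{sec:R0}

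We use $\Ro$ through the following characterization.

\begin{lemma}[{\cite[Theorems 2.1 and 2.2]{wangzhao}}, {\cite[Lemma 4.1]{ZZ}}]\label{lem:sign}
Let $F$ and $V$ be continuous and $T$-periodic, with $F$ nonnegative and $-V$ cooperative, and suppose that $u'=(dL-V(t))u$ is exponentially stable. For each $\mu>0$, the sign of $\Ro(d)-\mu$ is that of the principal eigenvalue of $u'=(dL-V+F/\mu)u-\lambda u$.
\end{lemma}

Under (H1) and (H2), it follows that $\Ro$ is positive and continuous in $L$. It also follows that if all $\beta_i$ equal a constant $\beta$, then
\begin{equation}\label{const}
\Ro(d)=-\beta/\lambda^*(d,1),\qquad\text{where }M=-V .
\end{equation}

Let $L$ be irreducible and $d>0$. We apply the notation of section \ref{sec:eig} with $\omega=1$ and $M=F/\mu-V$ at $\mu=\Ro(d)$, where $\lambda^*=0$. By Lemma \ref{lem:der},
\begin{equation}\label{Bdef}
B:=-\mu\,\partial_\mu\lambda^*=\frac1\mu\sum_i\av{\beta_i\rho_i}=d\av{I}+\sum_i\av{\gamma_i\rho_i}>d\av{I}\ge0 .
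\end{equation}
The implicit function theorem then gives
\begin{equation}\label{elast}
\frac{\partial\ln\Ro}{\partial\ln d}=\frac{d\av{H}}{B},\qquad
\frac{\partial\ln\Ro}{\partial\ln l_{ji}}=\frac{d\,a_{ij}\av{h_{ij}}}{B}.
\end{equation}
In the second formula $l_{ji}>0$, and $l_{ii}$ varies with $l_{ji}$ so that (H1) is preserved.

The next example will be used twice. Let $n\ge3$, let individuals on $\Z_n$ jump from $i$ to $i+1$ at the rate $d$, and make patch $i$ lethal on $Z_i=(i,i+1)+n\Z$. Take $T=n$ and $m_i=0$.

\begin{lemma}\label{lem:ring}
For this ring and every $d>0$,
$$\lim_{R\to\infty}\big(-\lambda_R^*(d,1)\big)=J_n(d):=d-1-\ln d+\epsilon_n,$$
where $0<\epsilon_n\le\frac12\vartheta^2+O(\vartheta^4)$ and $\vartheta=\pi/(n-1)$.
\end{lemma}

\begin{proof}
At an integer time $j$, let $b=X_j-j\in\{0,\cdots,n-1\}$ be the position relative to the lethal patch. An individual that makes $l$ jumps in the next unit of time survives exactly when $1\le b\le b+l\le n-1$, and its new position is $b'=b+l-1$. No survivor leaves state $0$ or enters state $n-1$. The nonzero spectrum of this one-step matrix is thus that of its restriction to $\{1,\cdots,n-2\}$. After conjugation by $\diag(d^b)$, the restriction equals $de^{-d}D$, where $D_{bb'}=1/(b'-b+1)!$ for $b'\ge b-1$ and $D_{bb'}=0$ otherwise. Lemma \ref{lem:kill} gives the limit with $\epsilon_n=1-\ln r(D)$. The row sums of $D$ are less than $e$, so $\epsilon_n>0$.

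Put $\varrho=\vartheta/\sin\vartheta\le\pi/2$, $z=\varrho e^{\mathrm i\vartheta}$ and $w_b=\mathrm{Im}\,z^b$. Then $w_0=0$, $w_b>0$ for $1\le b\le n-2$, and
$$\sum_{b'\ge b-1}\frac{w_{b'}}{(b'-b+1)!}=\mathrm{Im}(z^{b-1}e^z)=\frac{e^{\vartheta\cot\vartheta}}{\varrho}\,w_b .$$
For $1\le b\le n-2$, the terms with $b'\ge n-1$ add up to $-\varrho^{n-1}\sum_{l\ge0}c_l\sin(l\vartheta)$, where $c_l=\varrho^l/(n+l-b)!$ is decreasing. Pairing each positive half-wave of the sine with the next one shows that this contribution is nonpositive. Hence $Dw\ge\varrho^{-1}e^{\vartheta\cot\vartheta}w$, and
$\epsilon_n\le1-\vartheta\cot\vartheta+\ln\varrho=\frac12\vartheta^2+O(\vartheta^4)$.
\end{proof}

\begin{theorem}\label{thm:R0}
Statements {\rm(i)--(iii)} of Theorem \ref{B} hold.
\end{theorem}

\begin{proof}
(i) For irreducible $L$, combine \eqref{Bdef}, \eqref{elast} and Lemma \ref{lem:circ}. Integration in $\ln d$, with $k=n$, gives the second assertion. It extends to reducible $L$ by continuity.

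(ii) Suppose that $d^K\Ro(d)$ is nondecreasing for all models with $k(L)\le k$. The same is then true of pointwise limits of their curves. In the examples below we take $\beta_i=1$ and $\gamma_i=\kappa_i^R+1/R$, and use \eqref{const}.

For $k=2$, take two patches with $l_{12}=l_{21}=1$, the second one lethal at all times. Then $\Ro(d)\to1/d$, so $K\ge1$.

For $k\ge3$, use the network \eqref{walk} modulo $N$ with $\nu_1=\cdots=\nu_{k-2}=1$, $\nu_{k-1}=0$ and $\nu_0=2-k$, restricted to the component of $(1,0)$. Make all patches $(0,\cdot)$ lethal at all times. Fix an even $y>0$, put $t=y/2$ and $T=Nt$, and make every patch except $(1,jy)$ lethal at the instant $jt$. A surviving individual walks on the path $\{1,\cdots,k-1\}$, and its second coordinate counts its jumps. Letting $R\to\infty$ and then $N\to\infty$, we get
$$\frac1{\Ro(d)}\to-\frac1t\ln\Big(e^{-2dt}\frac{(dt)^y}{y!}\,N_y\Big),$$
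where $N_y$ is the number of closed walks of length $y$ from $1$ on this path. The adjacency matrix of the path has spectral radius $2\cos(\pi/k)$, so $N_y^{1/y}\to2\cos(\pi/k)$ along even $y$. By Stirling's formula, the right side tends to $2J(d)$ as $y\to\infty$, where
$$J(d)=d-1-\ln\big(d\cos(\pi/k)\big).$$
Thus $K\ge dJ'(d)/J(d)=(d-1)/J(d)$ for all $d>0$. At $d=1/p_k^-$, equation \eqref{pk} gives $J(d)=(1-p_k^-)^2/p_k^-$. Hence $K\ge K_k^-$.

(iii) With the same choice of $\beta_i$ and $\gamma_i$ on the ring of Lemma \ref{lem:ring}, $\Ro(d)\to1/J_n(d)$. The derivative of $-\ln J_n$ with respect to $\ln d$ is $(1-d)/J_n(d)$. For large $n$ we have $0<J_n(1\pm\vartheta)\le\vartheta^2+O(\vartheta^3)$. This derivative is therefore at least $n/\pi-O(1)$ at $d=1-\vartheta$, and at most $-n/\pi+O(1)$ at $d=1+\vartheta$. The mean value theorem transfers these bounds to $\Ro$ for large $R$. By (i), enlarging $c$ covers the remaining finitely many $n$.
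\end{proof}

We now vary one movement rate at a time. Lemma \ref{lem:circ} controls the sums of the $h_{ij}$ along cycles. The new task is to control the sum over the edges leaving one patch.

\begin{theorem}\label{thm:entry}
There is a constant $C$, depending only on $n$, such that $|\partial\ln\Ro/\partial\ln l_{ji}|\le C$ whenever {\rm(H1)} and {\rm(H2)} hold, $L$ is irreducible and $l_{ji}>0$. Consequently, Theorem \ref{C} holds.
\end{theorem}

\begin{proof}
The case $d=0$ is trivial, so we absorb $d$ into $L$ and take $d=1$. Throughout, $C$ denotes constants depending only on $n$. Put
$$W(t):=I(t)+\sum_i|m_i(t)|\rho_i(t).$$
By \eqref{Bdef}, $\av W\le2B$. In view of \eqref{elast}, we must show that $|a_{ij}\av{h_{ij}}|\le C\av W$.

{\it Step 1. Pointwise estimates.} Write $a$ as a sum of flows of strengths $w_1\ge\cdots\ge w_N>0$ along cycles $\Gamma_1,\cdots,\Gamma_N$, with $N\le n^2$. Let $z_i=(\ln U_i,\ln v_i)\in\R^2$. The equations for $u$ and $v$ read
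\begin{equation}\label{Y}
\rho_iz_i'=m_i\rho_i\,(1,-1)+\sum_{l:\,i\in\Gamma_l}Y_{il},\qquad
Y_{il}:=w_l\big(U_{i^-}v_i-x_i^2,\ x_i^2-U_iv_{i^+}\big),
\end{equation}
where $i^-$ and $i^+$ precede and follow $i$ on $\Gamma_l$. Lemma \ref{lem:circ}, applied to the single cycle $\Gamma_l$, gives
\begin{equation}\label{E1}
\Big|\sum_{i\in\Gamma_l}Y_{il}\Big|\le CI .
\end{equation}
Put $y_{ij}=\sqrt{U_iv_j}$. Since $y^2\ln(y^2/x^2)-y^2+x^2\ge(y-x)^2$ for $x,y>0$,
\begin{equation}\label{hell}
2\iota_{ij}=\sum_{e\in\{i,j\}}\Big(y_{ij}^2\ln\frac{y_{ij}^2}{x_e^2}-y_{ij}^2+x_e^2\Big)\ge(y_{ij}-x_i)^2+(y_{ij}-x_j)^2 .
\end{equation}
On each edge of $\Gamma_l$ we have $w_l\iota_{ij}\le I$, and hence
\begin{equation}\label{E2}
|Y_{il}|\le C\big(x_i\sqrt{w_lI}+I\big).
\end{equation}

Call a set $S$ of patches {\it $r$-connected} if it is the vertex set of a connected union of some of the cycles $\Gamma_1,\cdots,\Gamma_r$. Put $\sigma_S=\min\{1,\max_{i,j\in S}|z_i-z_j|\}$. We claim that
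\begin{equation}\label{E3}
\sigma_S|Y_{il}|\le CI\qquad\text{if $S$ is $r$-connected, } l\ge r \text{ and } i\in S\cap\Gamma_l .
\end{equation}
Let $\bar x=\max_{i\in S}x_i$ and $\delta=\sqrt{I/w_r}$. By \eqref{hell}, all $x_i$ with $i\in S$, and all $y_{ij}$ on the edges of the union, lie within $C_0\delta$ of $\bar x$, where $C_0=4n$. If $C_0\delta\ge\bar x/2$, then $\sigma_S\bar x\le C\delta$. Otherwise, on each of these edges the ratios $U_i/U_j=y_{ij}^2/x_j^2$ and $v_j/v_i=y_{ij}^2/x_i^2$ have logarithms bounded in absolute value by $C\delta/\bar x$, and again $\sigma_S\bar x\le C\delta$. Since $w_l\le w_r$, \eqref{E3} follows from \eqref{E2}.

{\it Step 2. Merging two clusters.} For $0\le r\le N$, let $\mathcal G_r$ be the graph on all patches whose edges are those of $\Gamma_1,\cdots,\Gamma_r$. For a set $S$ of patches, put
$$Q_S=\sum_{i\in S}q_i,\qquad E_S=\sum_{i\in S}u_iv_i' .$$
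Let $S_1\ne S_2$ be components of $\mathcal G_{r-1}$ that lie in one component $S$ of $\mathcal G_r$. We show that
\begin{equation}\label{merge}
\big|Q_{S_2}\av{E_{S_1}}-Q_{S_1}\av{E_{S_2}}\big|\le C\,(Q_{S_1}+Q_{S_2})\av W .
\end{equation}
Fix $\zeta\in C_c^\infty(\R^2)$ with $\zeta(0)=0$ and $\nabla\zeta(0)=(0,1)$, and consider the periodic function
$$\Psi=\sum_{i\in S_1}\sum_{j\in S_2}q_iq_j\,x_ix_j\,\zeta(z_i-z_j).$$
Since $\ln x_i=\frac12(1,1)\cdot z_i$, there are fixed $g_1,g_2\in C_c^\infty(\R^2;\R^2)$ with $g_1(0)=-g_2(0)=(0,1)$ such that
$$\nabla_{z_i}\Psi=\rho_i\sum_{j\in S_2}q_jg_1(z_i-z_j)\quad(i\in S_1),\qquad
\nabla_{z_j}\Psi=\rho_j\sum_{i\in S_1}q_ig_2(z_j-z_i)\quad(j\in S_2).$$
The second component of $\rho_iz_i'$ is $u_iv_i'$. Therefore
$$\Psi'=Q_{S_2}E_{S_1}-Q_{S_1}E_{S_2}+(Q_{S_1}+Q_{S_2})\sum_{e=1}^2\sum_{i\in S_e}f_e(z_i)\cdot\rho_iz_i',$$
where
$$f_e(z)=\frac1{Q_{S_1}+Q_{S_2}}\sum_{j\in S_{3-e}}q_j\big[g_e(z-z_j)-g_e(0)\big].$$
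The functions $f_e$ are bounded and Lipschitz with absolute constants, and $|f_e(z_i)|\le C\sigma_S$ for $i\in S$.

Insert \eqref{Y} into $\sum_{i\in S_e}f_e(z_i)\cdot\rho_iz_i'$. The terms with $m_i$ are bounded by $CW$. The terms with $l\ge r$ are bounded by $CI$, by \eqref{E3}. A cycle $\Gamma_l$ with $l<r$ that meets $S_e$ is contained in $S_e$. For any $i_0\in\Gamma_l$, its contribution is
$$f_e(z_{i_0})\cdot\sum_{i\in\Gamma_l}Y_{il}+\sum_{i\in\Gamma_l}\big[f_e(z_i)-f_e(z_{i_0})\big]\cdot Y_{il}.$$
This is bounded by $CI$, by \eqref{E1} and by \eqref{E3} for the $l$-connected set $\Gamma_l$. As $\av{\Psi'}=0$, we obtain \eqref{merge}.

{\it Step 3. Single patches.} Summing \eqref{merge} over the components $S_2\ne S_1$ of $\mathcal G_{r-1}$ in $S$ gives $|Q_S\av{E_{S_1}}-Q_{S_1}\av{E_S}|\le CQ_S\av W$. Hence
$$|\av{E_{S_1}}|\le|\av{E_S}|+C\av W .$$
The graph $\mathcal G_N$ is connected, and for the set of all patches $|E_S|=|H+\sum m_i\rho_i|\le CW$. Descending from $r=N$ to $r=0$, we get $|\av{u_iv_i'}|\le C\av W$ for each $i$. Since $u_iv_i'=-\sum_ja_{ij}h_{ij}-m_i\rho_i$, it follows that
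\begin{equation}\label{vertex}
\Big|\sum_{j\ne i}a_{ij}\av{h_{ij}}\Big|\le C\av W,\qquad 1\le i\le n .
\end{equation}

{\it Step 4. Single edges.} Fix an edge $(i_0,j_0)$. By the matrix-tree theorem, we may take $q_i$ to be the sum, over the spanning trees directed towards $i$, of the products of their rates. Then $c_i:=\partial\ln q_i/\partial\ln l_{j_0i_0}\in[0,1]$. Differentiating the balance equations for $a$ shows that
$$b_{ij}:=\frac{\partial a_{ij}}{\partial\ln l_{j_0i_0}}=a_{ij}\big(c_i+\mathbf 1_{\{(i,j)=(i_0,j_0)\}}\big)$$
is a circulation with $b\le2a$. By Lemma \ref{lem:circ}, $|\sum b_{ij}h_{ij}|\le CI$. Together with \eqref{vertex}, this yields $|a_{i_0j_0}\av{h_{i_0j_0}}|\le C\av W$, as required.

For irreducible $L$, Theorem \ref{C} follows by integration along the path $l_{ij}^{1-t}\,\hat l_{ij}^{\,t}$, $0\le t\le1$. In general, add $\epsilon>0$ to all off-diagonal entries of both matrices, adjust the diagonals, and let $\epsilon\to0$.
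\end{proof}

When the number of patches is unrestricted, only one constraint remains.

\begin{theorem}\label{thm:closure}
The closure in $C([0,\infty])$ of the set of curves $\Ro(\cdot)$ of models satisfying {\rm(H1)} and {\rm(H2)} is $\{f: f\ge f(\infty)\ge0\}$.
\end{theorem}

\begin{proof}
The necessity rests on a known lower bound (cf. \cite{BLSS}). For irreducible $L$ and $\sum q_i=1$, divide the $i$th equation in \eqref{eig} by $U_i$, sum over $i$ and average. This gives
$$\lambda^*=\sum_iq_i\av{m_i}+d\sum_{i\ne j}a_{ji}\av{U_j/U_i-1}\ge\sum_iq_i\av{m_i},$$
because $t-1\ge\ln t$ and $a$ is a circulation. For general $L$, comparison and Lemma \ref{lem:sign} then show that $\Ro(d)\ge\sum q_i\av{\beta_i}/\sum q_i\av{\gamma_i}$ for the stationary vector $q$ of each closed class of patches. By \cite[Theorem C]{ZZ}, whose limiting system is diagonal here, the largest of these quotients is $\Ro(\infty)$.

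For the converse, note that the set of curves contains the positive constants and is invariant under $f(d)\mapsto c_1f(c_2d)$ for $c_1,c_2>0$. It is also closed under finite maxima: rescale time so that the periods agree, and take the disjoint union of the networks.

The closure contains $1/(1+Ad)$ for every $A>0$, which is the curve for $l_{21}=A$, $l_{12}=0$, $\beta=(1,0)$ and $\gamma=(1,1)$. It also contains $\delta/(\delta+J_n(d))$ for every $\delta>0$, extended by zero at $0$ and $\infty$. Indeed, take $\beta_i=\delta$ and $\gamma_i=\delta+\kappa_i^R$ on the ring of Lemma \ref{lem:ring}. As $R\to\infty$, the curves decrease to this function at each point of $[0,\infty]$, and Dini's theorem makes the convergence uniform.

Taking $A$ large, or $\delta$ small and then $n$ large, we obtain arbitrarily narrow peaks of any height at any $d_0\in[0,\infty)$. Now let $f\ge f(\infty)\geq 0$ and $\epsilon>0$. For each $d_0\in[0,\infty]$ there is a curve $g$ with $g<f+\epsilon$ everywhere and $g(d_0)>f(d_0)-\epsilon$: use a peak if $d_0<\infty$ and a constant if $d_0=\infty$. By compactness, the maximum of finitely many such curves is within $\epsilon$ of $f$.
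\end{proof}

We end with two patches and $l_{12}=l_{21}=1$. Besides \eqref{SIS}, we consider the linearized host-vector system
\begin{equation}\label{RM}
h_i'=b_i(t)v_i-\gamma_i(t)h_i+d\sum_{j=1}^2l_{ij}h_j,\qquad v_i'=c_i(t)h_i-\nu_i(t)v_i,\qquad i=1,2,
\end{equation}
where $h_i$ and $v_i$ now denote the infected hosts and vectors. The coefficients are positive, continuous and periodic; $F$ consists of the $b_i$ and $c_i$, and $V$ of the $\gamma_i$ and $\nu_i$. This is the form of the Ross-Macdonald linearization in \cite{ZZ}, except that the recovery rates may also be seasonal.

\begin{theorem}\label{thm:two}
Let $n=2$ and $l_{12}=l_{21}=1$.
\begin{itemize}
\item[\rm(i)] For any $0<d_1<\cdots<d_N$ with $N\ge2$, there is a model \eqref{SIS} with $(-1)^j(\Ro(d_j)-1)>0$ for all $j$.
\item[\rm(ii)] Every positive continuous function on a compact interval $\mathcal D\subset(0,\infty)$ is a uniform limit of curves $\Ro(\cdot)$ of systems \eqref{RM}, with varying periods.
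\end{itemize}
\end{theorem}

\begin{proof}
We first show that the functions $c-P(d)$, where $c\in\R$ and
\begin{equation}\label{P}
P(d)=-\sum_{j=1}^{J}\ln\frac{1+s_je^{-2t_jd}}2,\qquad t_j>0,\quad s_j=\pm1,
\end{equation}
are dense in $C(\mathcal D)$. Their closure $\mathcal C$ is closed under addition. It contains $\ell_t:=\ln(1-e^{-td})$ and $-\ell_t=\sum_{j\ge0}\ln(1+e^{-2^jtd})$ for all $t>0$. Hence it contains $\lim_{j\to\infty}j(\ell_{t+\eta/j}-\ell_t)=\eta d/(e^{td}-1)$ for every real $\eta$, and thus the closed linear span of these functions. By M\"obius inversion of $1/(e^{td}-1)=\sum_{j\ge1}e^{-jtd}$, this span contains every $de^{-td}$. The Stone-Weierstrass theorem gives $\mathcal C=C(\mathcal D)$. By approximating half of a given function and repeating each term, we may assume that the number of minus signs in \eqref{P} is even.

Given \eqref{P}, put $T=t_1+\cdots+t_J$. At each of the times $0,t_1,t_1+t_2,\cdots,T$, make one patch safe and the other lethal. Patch $1$ is safe at time $0$, and the safe patch changes at the $j$th step exactly when $s_j=-1$. Patch $1$ is then safe again at time $T$, and an individual starting there survives the period with probability $e^{-P(d)}$.

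(i) Choose $c$ and $P$ with $(-1)^j(c-P(d_j))>0$ for all $j$. Then $c>P(d_2)>0$. Take $\beta_i=c/T$ and $\gamma_i=\kappa_i^R+1/R$. By Lemma \ref{lem:kill} and \eqref{const}, $\Ro(d_j)\to c/P(d_j)$ as $R\to\infty$, which proves (i).

(ii) Given $f>0$, choose $c-P$ close to $2\ln f$. Consider \eqref{RM} with $F$ replaced by $F/\mu$. We build its coefficients from short consecutive pulses with prescribed integrals, added to a small positive constant. At the start of a period, apply the following five pulses:
\begin{itemize}
\item[(1)] a removal pulse of integral $R$ on every compartment except $h_1$;
\item[(2)] a pulse of $c_1$ with integral $e^{c/2}$;
\item[(3)] a removal pulse of integral $R$ on every compartment except $v_1$;
\item[(4)] a pulse of $b_1$ with integral $e^{c/2}$;
\item[(5)] a repetition of (1).
\end{itemize}
At each later time $t_1+\cdots+t_j$, apply a removal pulse of integral $R$ to every compartment except the hosts in the safe patch.

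Let the durations of the pulses and the small constant tend to zero, and then let $R\to\infty$. Each removal pulse becomes a coordinate projection, and (1)--(5) together become $\mu^{-2}e^c$ times the projection onto $h_1$. The period map therefore converges to a matrix whose only nonzero entry is the diagonal entry $\mu^{-2}e^{c-P(d)}$. The convergence is uniform for $d\in\mathcal D$ and $\mu$ in compact subsets of $(0,\infty)$. By Lemma \ref{lem:sign}, $\Ro(d)\to e^{(c-P(d))/2}$ uniformly on $\mathcal D$, and this function is as close to $f$ as we wish.
\end{proof}

Part (ii) shows that Theorems \ref{B} and \ref{C} cannot be extended to the whole class of periodic models with several infected compartments considered in \cite{ZZ}.

\end{document}
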